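\documentclass{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{{\mathbb{T}^N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\dist}{\mathbf{d}_1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\Lip}{Lip}

\title{Long-time behaviour of focusing Mean-Field Games: \\ turnpike or arbitrary dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

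\begin{abstract}
We study, on long time intervals, the energy-minimising equilibria of viscous Mean-Field Games with a local, aggregating and sub-critical coupling $\sigma m^\alpha+V(x)$. For the Hamiltonian $|p|^\gamma/\gamma$ we find a dichotomy. If $\gamma=2$, minimisers stay close to the stationary ground states for all but a bounded amount of time. If $\gamma\neq2$, they can imitate any dynamical system. Given a vector field on the torus and a compact invariant set, for every large $\sigma$ there is an open set of time-independent potentials $V$ with the following effect: whatever the data, for most of the time the population forms a single cluster that follows orbits in the given set, with prescribed accuracy. In particular, every stationary state may fail to be optimal. The result holds in every dimension, in the whole sub-critical range, and for all asymptotically homogeneous Hamiltonians of growth $\gamma\ne2$. The proof combines a ratchet mechanism, by which a potential reproduces an arbitrary drift, with a concentration principle for time-dependent problems.
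\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35Q89, 49N80, 35B40, 35B27.}

\section{Introduction}

Mean Field Games (MFG), introduced in \cite{LL,HMC}, describe Nash equilibria of large populations of small and identical agents. When the agents dislike crowds, equilibria on long time intervals are well understood: apart from an initial and a final layer, they remain close to the unique stationary equilibrium \cite{CLLP,Por}. This \emph{turnpike property} is the main justification for studying stationary problems. When the agents seek crowds, which is the \emph{focusing} case, much less is known. Stationary solutions and ground states were constructed in \cite{Cir16,CeC}. Cirant and Tonon \cite{CT} obtained time-dependent equilibria as minimisers of a non-convex energy, and anticipated that the two problems would behave alike for large horizons. We show that this is true for the quadratic Hamiltonian, and that for every other growth exponent the long-time behaviour is essentially arbitrary.

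On the flat torus $\T$ we consider the system
\begin{equation}\label{MFG}
\begin{cases}
-u_t-\Delta u+H(\nabla u)=-f(x,m) & \text{in }\T\times(0,T),\\
m_t-\Delta m-\diverg(\nabla H(\nabla u)\,m)=0 & \text{in }\T\times(0,T),\\
m(\cdot,0)=m_0,\quad u(\cdot,T)=u_T & \text{on }\T.
\end{cases}
\end{equation}
The data are a bounded probability density $m_0$ and a continuous function $u_T$, both independent of $T$. The Hamiltonian $H\in C^1(\R^N)$ is convex and, for some $\gamma>1$,
\begin{equation}\label{Hass}
\lim_{R\to\infty}R^{-\gamma}H(Rp)=H_\infty(p),\qquad H_\infty\in C^1(\R^N),\quad H_\infty(p)>0\ \text{ for }p\neq0 .
\end{equation}
The model cases are $|p|^\gamma/\gamma$ and $(1+|p|^2)^{\gamma/2}$, but no symmetry is required. We write $\gamma'=\gamma/(\gamma-1)$ and $L(v)=\sup_p\{-v\cdot p-H(p)\}$. The coupling has the form
\begin{equation}\label{fass}
f(x,m)=\sigma g(m)+V(x),\qquad \lim_{m\to\infty}\frac{g(m)}{m^\alpha}=1,\qquad 0<\alpha<\frac{\gamma'}{N},
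\end{equation}
with $\sigma>0$ and $g,V$ continuous. The restriction on $\alpha$ is the sub-criticality condition of \cite{CT}. We set $G(m)=\int_0^m g$ and $F(x,m)=\sigma G(m)+V(x)m$.

A pair $(m,v)$ is \emph{admissible} on $[0,T]$ if $t\mapsto m(t)$ is a weakly continuous curve of probability measures and
\[
m_t-\Delta m+\diverg(mv)=0\ \text{ in distributions},\qquad \int_0^T\!\!\int m|v|^{\gamma'}<\infty .
\]
The energy of an admissible pair with $m(0)=m_0$ is
\[
\Ecal_T(m,v)=\int_0^T\!\!\int_\T \big(mL(v)-F(x,m)\big)\,dxdt+\int_\T u_T\,dm(T).
\]
Under some further smoothness and sign conditions, satisfied for instance by $H=(1+|p|^2)^{\gamma/2}$, $g=(1+m)^\alpha$, $V\geq0$ and smooth data with $m_0>0$, it is proved in \cite{CT} that \eqref{MFG} has a weak solution for which $(m,-\nabla H(\nabla u))$ minimises $\Ecal_T$. For the regularity of these solutions see \cite{CG}. We shall use only their minimality. The two quantities to be compared are
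\[
\lambda=\limsup_{T\to\infty}\frac1T\inf\Ecal_T,\qquad
\lambda_S=\inf\Big\{\int_\T mL(v)-F(x,m):\ (m,v)\text{ admissible and stationary}\Big\}.
\]
The minimisers of the second problem are the \emph{ground states}. One always has $\lambda\le\lambda_S$, and strict inequality means that a permanent motion is better than every stationary state. We denote by $\dist$ the Kantorovich--Rubinstein distance on $\T$.

Our main result is the following.

\begin{thm}\label{main}
Suppose that \eqref{Hass}, \eqref{fass} hold and $\gamma\neq2$. Let $b$ be a Lipschitz vector field on $\T$ with flow $\Phi_s$, let $\Gamma\neq\emptyset$ be a compact invariant set, and let $0<\eps<1$. For every sufficiently large $\sigma$ there are $\tau>0$ and a non-empty open set $\mathcal V\subset C(\T)$ with the following property.

Let $V\in\mathcal V$, let $m_0,u_T$ be arbitrary, and let $(m^T,v^T)$ minimise $\Ecal_T$. If $T$ is large, then for every $t\in[0,T-\tau/\eps]$ outside a set of measure $\eps T$ there is $x\in\Gamma$ such that
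\[
\dist\big(m^T(t+\tau s),\,\delta_{\Phi_s(x)}\big)\le\eps\qquad\text{for all }s\in[0,1/\eps].
\]
If moreover $b$ does not vanish on $\Gamma$ and $\eps$ is small, depending only on $b$ and $\Gamma$, then $\lambda<\lambda_S$.
\end{thm}

Being open, $\mathcal V$ contains smooth potentials, and adding a constant to $V$ does not change the minimisers. For $N=1$ the theorem gives populations that keep turning around the circle, although the cost of moving may be even and the environment is static. For $N=2$ it gives nearly quasi-periodic motions, and for $N=3$ motions along any knot. Every smooth flow on a compact manifold is the restriction of a flow on some $\T$ to an invariant set, so every such flow is imitated by a focusing MFG.

To break stationarity, the aggregation need not be strong.

\begin{thm}\label{weak}
Suppose that \eqref{Hass}, \eqref{fass} hold and $\gamma\neq2$. If for $V=0$ the uniform density is not a ground state, then there is a smooth $V$ for which $\lambda<\lambda_S$. For $H=|p|^\gamma/\gamma$, $\gamma<2$ and $g=m^\alpha$, this applies to every $\sigma>0$.
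\end{thm}

The other side of the dichotomy is much simpler. It rests on the well-known Fisher information form of the action, see for instance \cite{CGP}.

\begin{thm}\label{quad}
Suppose that $H=|p|^2/2$ and that \eqref{fass} holds. Then $\inf\Ecal_T=\lambda_ST+O(1)$. There are constants $C,C_\eps$ independent of $T$ such that every minimiser satisfies
\[
\int_0^{T-s}\dist\big(m^T(t+s),m^T(t)\big)^2dt\le Cs^2\qquad\text{for }0<s<T,
\]
and lies within $L^1$-distance $\eps$ of the set of ground states, except for a set of times of measure $C_\eps$.
\end{thm}

Let us compare with earlier work on non-monotone problems. Cirant and Porretta \cite{CP} proved the turnpike property when the lack of monotonicity is small with respect to the diffusion. Oscillating and periodic equilibria were found in \cite{Cir19,CN}, by bifurcation and min-max methods rather than by minimisation. The closest result is due to Masoero \cite{Mas}, who showed that $\lambda<\lambda_S$ for a specially built non-local coupling. The weak KAM theory of \cite{CM} and the brake orbits of \cite{CeC2} also concern non-local couplings. To our knowledge, the long-time behaviour of minimisers had not been described for strongly aggregating local couplings. In spirit, Theorem \ref{main} is close to the indeterminacy theorem of Boldrin and Montrucchio \cite{BM} for discounted optimal growth. Here, however, there is no discount, and $H$ and $g$ are given.

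The mechanism is a ratchet, as in Brownian motors \cite{Rei}. The gradient of a periodic function $w$ has zero mean, but the optimal drift $-\nabla H(\nabla w)$ need not, unless $\nabla H$ is linear. We prescribe a rapidly oscillating $w$ and read the potential off the Hamilton--Jacobi equation, a device used for another purpose in \cite{KY}. In this way a potential turns $L(v)$ into $L(v-\beta(x))$ for any vector field $\beta$, and such Lagrangians have been used since Ma\~n\'e \cite{Mane} to embed flows into variational problems. It then remains to show that the population travels as one cluster. This is based on strict subadditivity, as in \cite{Lions}. The difficulty is that the best behaviour of a free cluster is unknown, since it might pulsate or propel itself, and our argument does not need to identify it.

Two limitations should be stated. The potentials are built for the purpose and oscillate rapidly, and we do not know whether $\lambda=\lambda_S$ when $V=0$ and $H=|p|^\gamma/\gamma$, $\gamma \neq 2$. Moreover, the flow is imitated with finite accuracy on most time windows, and we do not claim an exact conjugacy.

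Section \ref{prelim} collects estimates for the Fokker--Planck equation. Section \ref{motion} contains the proof of Theorem \ref{main}, and Section \ref{weaksec} that of Theorem \ref{weak}. The quadratic case is treated in the appendix.

\section{Notations and preliminaries}\label{prelim}

By convexity, the convergence in \eqref{Hass} is locally uniform, together with the gradients. The function $H_\infty$ is convex and $\gamma$-homogeneous. The corresponding Lagrangian $L_\infty$ is convex, $\gamma'$-homogeneous and comparable with $|v|^{\gamma'}$. For every $\eta>0$,
\begin{equation}\label{Lshift}
L_\infty(v+v')\le(1+\eta)L_\infty(v)+C_\eta|v'|^{\gamma'} .
\end{equation}
Changing $H$ or $H_\infty$ by at most $\eta(1+|p|^\gamma)$, with $\eta$ small, changes the Lagrangian by at most $C\eta(1+|v|^{\gamma'})$. Indeed, all the suprema involved can be restricted to $|p|^\gamma\le C(1+|v|^{\gamma'})$.

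Throughout, $\X$ is either $\R^N$ or a flat cubic torus of side at least one, and $K_s$ is its heat kernel. For $0<s\le1$,
\begin{equation}\label{kernel}
K_s\le Cs^{-N/2},\qquad |\nabla K_s|\le Cs^{-1/2}K_{2s},\qquad C=C(N).
\end{equation}
Admissible pairs on $\X$ are defined as above, with an arbitrary initial probability measure. The symbol $\iint$ denotes the integral over $\X$ and over the time interval under consideration. For convex $L$, the map $(m,mv)\mapsto mL(v)$ is convex and $1$-homogeneous. Hence $\iint mL(v)$ is subadditive, and does not increase when $m$ and $mv$ are convolved with a probability kernel or projected from $\R^N$ to a torus.

We use the superposition principle \cite[Theorem 2.5]{Tre}: for an admissible pair there is a weak solution of $dX_t=v(X_t,t)\,dt+\sqrt2\,dW_t$ such that $X_t$ has law $m(t)$ for all $t$. (The periodic case follows by embedding the torus in a Euclidean space.) Conversely, if $dX_t=a_t\,dt+\sqrt2\,dW_t$ and $\E\int|a_t|^{\gamma'}dt<\infty$, the laws of $X_t$ and the field $v(x,t)=\E[a_t\,|\,X_t=x]$ form an admissible pair, with $\iint mL(v)\le\E\int L(a_t)\,dt$.

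\subsection{Estimates for admissible pairs}

Duhamel's formula reads
\begin{equation}\label{duhamel}
m(t)=K_s*m(t-s)-\int_0^s\nabla K_\theta*(mv)(t-\theta)\,d\theta .
\end{equation}
It shows that $m(t)$ has a density for a.e.\ $t$, and that for $0<s\le\min\{1,T\}$
\begin{equation}\label{L1}
\int_s^T\|m(t)-K_s*m(t-s)\|_{L^1}\,dt\le C\sqrt s\iint m|v| .
\end{equation}
On a torus, a family of admissible pairs with $\iint m|v|^{\gamma'}$ bounded is equicontinuous in time for the weak topology. So the densities have a subsequence converging uniformly in time as measures, and by \eqref{L1} this subsequence converges in $L^1(\X\times(0,T))$.

For $0<\ell\le\infty$ we set $\phi_\ell(m)=m\min\{m,\ell\}^\alpha$. For finite $\ell$ this function is increasing, bounded by $\ell^\alpha m$, and Lipschitz with constant $(1+\alpha)\ell^\alpha$. The next lemma is a version of the key inequality of \cite{CT} with constants independent of $T$ and $\X$.

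\begin{lem}\label{tail}
There are $\ell_0,C$, depending only on $N,\gamma,\alpha$, such that every admissible pair on $[0,T]$ satisfies, for $\ell_0\le\ell\le\ell'\le\infty$,
\[
\iint\big(\phi_{\ell'}(m)-\phi_\ell(m)\big)\le C\ell^{\alpha-\gamma'/N}\iint m|v|^{\gamma'}+C\min\{\ell',\|m(0)\|_{L^\infty}\}^\alpha .
\]
\end{lem}

\begin{proof}
Given a large $k$, choose $s=Ck^{-2/N}\le1$ so that $K_s\le k/2$. Write \eqref{duhamel} with $s\wedge t$ in place of $s$, and call $I$ its first term. Then $I\le k/2$, unless $t<s$ and $k<2\|m(0)\|_{L^\infty}$. In the second term we use \eqref{kernel} and $|v|\le a+a^{1-\gamma'}|v|^{\gamma'}$, with $a=cs^{-1/2}$. This gives $m\le I+\mathcal Nm+J$, where $J\ge0$ and
\[
\mathcal Nm(t)=Ca\int_0^{s\wedge t}\theta^{-1/2}K_{2\theta}*m(t-\theta)\,d\theta,\qquad \iint J\le Cs^{\gamma'/2}\iint m|v|^{\gamma'} .
\]
For small $c$, the positive operator $\mathcal N$ has norm at most $1/2$ on $L^\infty$ and on $L^1$. Therefore $(m-k)_+\le(I-k/2)_++\mathcal N(m-k)_++J$, and integration yields
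\[
\iint(m-k)_+\le Ck^{-\gamma'/N}\iint m|v|^{\gamma'}+2\cdot\mathbf 1_{\{k<2\|m(0)\|_{L^\infty}\}} .
\]
We conclude using $\alpha<\gamma'/N$ and
\[
\phi_{\ell'}(m)-\phi_\ell(m)=\alpha\int_\ell^{\ell'}k^{\alpha-1}m\,\mathbf 1_{\{m>k\}}\,dk\le2\alpha\int_\ell^{\ell'}k^{\alpha-1}(m-k/2)_+\,dk. \qedhere
\]
\end{proof}

For a stationary pair, or one that moves by translation at constant speed, we may divide by $T$, let $T\to\infty$ and then $\ell'\to\infty$. We obtain
\begin{equation}\label{stattail}
\int m^{1+\alpha}\le\int\phi_\ell(m)+C\ell^{\alpha-\gamma'/N}\int m|v|^{\gamma'}\qquad\text{for }\ell\ge\ell_0 .
\end{equation}
In particular $m\in L^{1+\alpha}$. By convolution, $\lambda_S$ can thus be computed on smooth positive pairs.

\begin{lem}\label{steer}
Let $\X$ be a torus and $\nu$ a positive $C^1$ probability density. Every probability measure can be joined to $\nu$ by an admissible pair on $[0,2]$ with $|v|\le C(\X,\nu)$.
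\end{lem}

\begin{proof}
Take $v=0$ on $[0,1]$. Then $m(1)$ is bounded in $C^1$ and bounded away from zero, uniformly in $m(0)$. On $[1,2]$, interpolate linearly between $m(1)$ and $\nu$, and take $mv=\nabla m-\nabla\psi$, where $\Delta\psi=\nu-m(1)$.
\end{proof}

\section{Optimal equilibria in motion}\label{motion}

\subsection{A potential that acts as a drift}

In this subsection $\X$ is a torus. For $w\in C^\infty(\X)$, testing the Fokker--Planck equation with $w$ gives
\begin{equation}\label{gauge}
\iint m\big(L(v)-\Delta w+H(\nabla w)\big)=\iint m\big(L(v)+v\cdot\nabla w+H(\nabla w)\big)-\Big[\int w\,dm(t)\Big]_0^T .
\end{equation}
So, up to a bounded term, adding $\Delta w-H(\nabla w)$ to the potential amounts to changing the Lagrangian. The new Hamiltonian is $H(p+\nabla w)-H(\nabla w)$.

\begin{lem}\label{ratchet}
Let $\gamma\neq2$, let $\beta$ be a continuous vector field on $\X$ and $\eta>0$. There are functions $w_n\in C^\infty(\X)$ with uniformly bounded gradients, and a continuous function $\bar H(x,p)$, convex and $C^1$ in $p$ and of growth $\gamma$, such that
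\begin{equation}\label{Hbar}
\big|\bar H(x,p)-\big(H(p)-H(0)-\beta(x)\cdot p\big)\big|\le\eta(1+|p|^\gamma)
\end{equation}
and, for every bounded measurable field $P(x,t)$, weakly-$*$ in $L^\infty$,
\begin{equation}\label{weakconv}
H(P+\nabla w_n)-H(\nabla w_n)\rightharpoonup\bar H(x,P),\qquad \nabla H(P+\nabla w_n)\rightharpoonup\nabla_p\bar H(x,P).
\end{equation}
\end{lem}

\begin{proof}
{\bf 1.} Let $\mathcal Z$ be the set of vectors $\int\nabla H_\infty\,d\pi$, where $\pi$ is a finitely supported probability measure on $\R^N$ with barycentre zero. Mixing and dilating such measures, we see that $\mathcal Z$ is a convex cone. For a unit vector $e$ and $s>0$, take $\pi=(s\delta_e+\delta_{-se})/(1+s)$. By Euler's identity,
\[
e\cdot\int\nabla H_\infty\,d\pi=\frac{\gamma}{1+s}\Big(sH_\infty(e)-s^{\gamma-1}H_\infty(-e)\Big).
\]
Since $\gamma\neq2$, this is positive for a suitable $s$. Hence $\mathcal Z$ is contained in no half-space $\{e\cdot z\le0\}$, that is, $\mathcal Z=\R^N$. Choose $\pi_j^\pm$ as above with $\int\nabla H_\infty\,d\pi_j^\pm=\mp e_j$, for $j=1,\dots,N$.

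{\bf 2.} Let $\beta_j^\pm$ be the positive and negative parts of the components of $\beta$. For large $R$, let $\pi_{j,R}^\pm$ be the image of $\pi_j^\pm$ under $q\mapsto Rq$, and set
\[
\pi_x=(1-\vartheta(x))\,\delta_0+R^{1-\gamma}\sum_{j,\pm}\beta_j^\pm(x)\,\pi_{j,R}^\pm,\qquad\vartheta=R^{1-\gamma}\sum_j|\beta_j| .
\]
These are probability measures with barycentre zero. We define
\[
\bar H(x,p)=\int\big(H(p+q)-H(q)\big)\,\pi_x(dq).
\]
Writing $H_R=R^{-\gamma}H(R\,\cdot)$, we have
\[
R^{1-\gamma}\big(H(p+Rq)-H(Rq)\big)=\int_0^1\nabla H_R(q+sp/R)\cdot p\,ds .
\]
For $q$ in a finite set and $R\to\infty$, this differs from $\nabla H_\infty(q)\cdot p$ by $o(1)|p|$ when $|p|\le\sqrt R$. When $|p|>\sqrt R$, the difference is at most $CR^{(1-\gamma)/2}|p|^\gamma$, because $|\nabla H_R(z)|\le C(1+|z|^{\gamma-1})$. Since $\vartheta\to0$ uniformly, \eqref{Hbar} holds for a large $R$, which we fix.

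{\bf 3.} We use the theorem of Kinderlehrer and Pedregal \cite{KP} for scalar functions, where quasiconvexity is convexity. It states that a measurable family of probability measures on $\R^N$, supported in a fixed ball and with barycentre zero, is the Young measure of $\nabla w_n$ for some uniformly Lipschitz $w_n\to0$. This means that $\psi(x,\nabla w_n)\rightharpoonup\int\psi(x,q)\,\pi_x(dq)$ for bounded Carath\'eodory functions $\psi$. Cutting off near the boundary of a fundamental cube and mollifying, we may take $w_n\in C^\infty(\X)$. This gives \eqref{weakconv} for each fixed $t$, and hence in space and time.
\end{proof}

With $w_n$ and $\bar H$ as in the lemma, we set
\[
L_n(x,v)=L(v)+v\cdot\nabla w_n(x)+H(\nabla w_n(x)),\qquad\bar L(x,v)=\sup_p\{-v\cdot p-\bar H(x,p)\}.
\]
Then $L_n\ge0$ and $C^{-1}|v|^{\gamma'}-C\le L_n\le C(1+|v|^{\gamma'})$, with $C$ independent of $n$.

\begin{prop}\label{gamma}
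\begin{enumerate}
\item[(i)] Let $(m_n,v_n)$ be admissible on $[0,T]$, with $\iint m_nL_n(x,v_n)$ bounded. Along a subsequence, $m_n\to m$ uniformly in time as measures and in $L^1$, and there is $v$ such that $(m,v)$ is admissible and
\[
\iint m\bar L(x,v)\le\liminf_n\iint m_nL_n(x,v_n).
\]
If the pairs are stationary, so is the limit.
\item[(ii)] Let $\Psi(x,m)\ge-Cm$ be continuous. Let $(m,v)$ be admissible on $[0,\infty)$, with $v$ bounded and $m(0)$ positive and $C^1$. Suppose that the mean of $\int(m\bar L(x,v)-\Psi(x,m))\,dx$ over $[0,T]$ has lower limit $e\in\R$ as $T\to\infty$. Given $\eta>0$, for all large $n$, every probability measure is the initial value of an admissible pair $(m',v')$ on $[0,\infty)$ with
\[
\limsup_{T\to\infty}\frac1T\int_0^T\!\!\int\big(m'L_n(x,v')-\Psi(x,m')\big)\le e+\eta .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) The compactness of $m_n$ was observed in Section \ref{prelim}, and we may assume that $m_nv_n\rightharpoonup J$ as measures. For continuous $P$,
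\[
L_n(x,v_n)\ge-v_n\cdot P-\big(H(P+\nabla w_n)-H(\nabla w_n)\big).
\]
By \eqref{weakconv} and the strong convergence of $m_n$,
\[
\liminf_n\iint m_nL_n(x,v_n)\ge-\iint P\cdot J-\iint m\bar H(x,P).
\]
Since $\bar H\le C(1+|p|^\gamma)$, it follows that $J=mv$ with $v\in L^{\gamma'}(m)$. Continuous fields are dense in $L^\gamma(m)$, so the supremum of the right-hand side over $P$ is $\iint m\bar L(x,v)$.

(ii) Choose a bounded measurable $P$ with $v=-\nabla_p\bar H(x,P)$. Set $v_n=-\nabla H(P+\nabla w_n)$, and let $m_n$ solve the Fokker--Planck equation with drift $v_n$ and $m_n(0)=m(0)$. By \eqref{weakconv}, $v_n\rightharpoonup v$ and
\[
L_n(x,v_n)=-v_n\cdot P-H(P+\nabla w_n)+H(\nabla w_n)\rightharpoonup\bar L(x,v)
\]
weakly-$*$ in $L^\infty$. By compactness, and uniqueness for bounded drifts, $m_n\to m$ in $L^1$ on each interval $[0,T_1]$. On such an interval, Fatou's lemma gives
\[
\limsup_n\iint\big(m_nL_n(x,v_n)-\Psi(x,m_n)\big)\le\iint\big(m\bar L(x,v)-\Psi(x,m)\big).
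\]
We now alternate two phases: we reach $m(0)$ by Lemma \ref{steer}, and then run $(m_n,v_n)$ for a time $T_1$. The contribution of the first phase is bounded above independently of $n$ and $T_1$. It suffices to choose a large $T_1$ that nearly realises $e$, and then $n$ large.
\end{proof}

\subsection{A single cluster}

For an admissible pair and a vector field $\beta$ we write
\[
\Rcal_\ell=\iint\phi_\ell(m),\qquad\Ccal_\beta=\iint mL_\infty(v-\beta(x)),
\]
and $\Ccal$ in place of $\Ccal_\beta$ when $\beta=0$. For $0<\theta\le1$ and $\ell<\infty$, let
\[
\Lambda_\theta(\ell,S)=\frac1S\sup\big\{\Rcal_\ell-\theta\,\Ccal:\ (m,v)\text{ admissible on }\R^N\times[0,S]\big\}\in[0,\ell^\alpha].
\]
The function $S\mapsto S\Lambda_\theta(\ell,S)$ is subadditive, so $\Lambda_\theta(\ell,S)$ converges to its infimum as $S\to\infty$. We set
\[
\Lambda_\theta=\sup_{\ell<\infty}\lim_{S\to\infty}\Lambda_\theta(\ell,S),\qquad\Lambda=\Lambda_1 .
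\]
Thus $\Lambda$ is the best long-run gain of a free population. It is finite by Lemma \ref{tail}. It is positive, because for the stationary pair $(K_s,\nabla\log K_s)$ the two terms are of order $s^{-N\alpha/2}$ and $s^{-\gamma'/2}$, and we may take $s$ large. The dilation $m\mapsto k^Nm(kx,k^2t)$ multiplies the time averages of the two terms by $k^{N\alpha}$ and $k^{\gamma'}$, and $\ell$ by $k^N$. Therefore
\begin{equation}\label{scaling}
\Lambda_\theta=\theta^{-N\alpha/(\gamma'-N\alpha)}\Lambda .
\end{equation}

From now on in this section, $C$ without further indication depends only on $N$, $H_\infty$ and $\alpha$. The first lemma says that a divided population gains less than $\Lambda$, also in a slowly varying drift.

\begin{lem}\label{conc}
Let $0<\eta\le1/4$ and $\bar\beta\ge0$. There are $\rho,\delta>0$ with the following property. Let $\X$ be $\R^N$ or a torus of side at least $1/\delta$, and let $|\beta|\le\bar\beta$ and $\Lip\beta\le\delta$. Then every admissible pair on $[0,T]$ satisfies, for all $\ell'<\infty$,
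\[
\Rcal_{\ell'}\le(1-\eta)\,\Ccal_\beta+\Lambda\int_0^TM(t)^\alpha\,dt+C\eta T+C(\ell',\eta,\bar\beta),
\]
where $M(t)=\max\big\{\tfrac12,\ \sup_zm(t)(B_\rho(z))\big\}$.
\end{lem}

\begin{proof}
By Lemma \ref{tail}, we can fix $\ell=\ell(\eta,\bar\beta)$ so that
\begin{equation}\label{c1}
\Rcal_{\ell'}\le\Rcal_\ell+\tfrac\eta2(\Ccal_\beta+T)+C(\ell').
\end{equation}
Let $\theta=1-2\eta$, and fix $S$ with $\Lambda_\theta(2\ell,S)\le\Lambda_\theta+\eta$. We will choose $\rho>1$ large and $\delta\le1/(4\rho)$.

Consider a window $[t,t+S]$, and let $\Ccal^t$ be the value of $\Ccal_\beta$ on it. Let $X$ be a diffusion associated with $(m,v)$, with increments lifted to $\R^N$, and let $D=\sup_{s\le S}|X_{t+s}-X_t|$. Then
\[
\E D^{\gamma'}\le C_1(1+\Ccal^t),\qquad C_1=C_1(S,\bar\beta).
\]
Let $m^*(s)$ be the law of $X_{t+s}$ restricted to the event $\{D\le\sqrt\rho\}$. By Chebyshev's inequality,
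\begin{equation}\label{c2}
\int\phi_\ell(m(t+s))\le\int\phi_\ell(m^*(s))+(1+\alpha)\ell^\alpha C_1\rho^{-\gamma'/2}(1+\Ccal^t).
\end{equation}

For $z\in\X$, let $M_z=m(t)(B_\rho(z))$. If $M_z>0$, we condition on $X_t\in B_\rho(z)$ and lift the path to $\R^N$, starting in a fixed copy of this ball. Let $\mu^z(s)$ be the law of the lifted path at time $t+s$. A path with $D\le\sqrt\rho$ that visits $B_{\rho-\sqrt\rho}(z)$ has started in $B_\rho(z)$. Hence $m^*(s)\le M_z\mu^z(s)$ on $B_{\rho-\sqrt\rho}(z)$. Since $M(t)\ge\max\{M_z,1/2\}$, we also have $\phi_\ell(M_z\mu)\le M(t)^\alpha M_z\,\phi_{2\ell}(\mu)$ for all $\mu\geq0$. Integrating in $z$,
\begin{equation}\label{c3}
|B_{\rho-\sqrt\rho}|\int\phi_\ell(m^*(s))\le M(t)^\alpha\int_\X M_z\int_{\R^N}\phi_{2\ell}(\mu^z(s))\,dx\,dz .
\end{equation}
We apply the definition of $\Lambda_\theta(2\ell,S)$ to the conditioned and lifted path, translated by $-s\beta(z)$:
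\[
\int_0^S\!\!\int\phi_{2\ell}(\mu^z)\le S(\Lambda_\theta+\eta)+\theta\,\E\Big[\int_0^SL_\infty\big(v(X_{t+s},t+s)-\beta(z)\big)ds\ \Big|\ X_t\in B_\rho(z)\Big].
\]
On this event $|\beta(X_{t+s})-\beta(z)|\le\delta(\rho+D)$. We use \eqref{Lshift} with a parameter $\eta'$, and the identity $\int_\X\mathbf 1_{\{X_t\in B_\rho(z)\}}dz=|B_\rho|$. By \eqref{c3}, the quantity $\int_0^S\!\int\phi_\ell(m^*)$ is at most
\[
\frac{|B_\rho|}{|B_{\rho-\sqrt\rho}|}\Big(S(\Lambda_\theta+\eta)M(t)^\alpha+\theta(1+\eta')\,\Ccal^t+C_{\eta'}S\delta^{\gamma'}\big(\rho^{\gamma'}+C_1(1+\Ccal^t)\big)\Big).
\]
Choose $\eta'$ small, then $\rho$ large, then $\delta$ small. Together with \eqref{c2}, this gives
\[
\int_t^{t+S}\!\!\int\phi_\ell(m)\le S\Lambda_\theta M(t)^\alpha+\big(\theta+\tfrac\eta2\big)\,\Ccal^t+3\eta S .
\]
We integrate over $t\in[0,T-S]$ and divide by $S$. The left-hand side becomes at least $\Rcal_\ell-2S\ell^\alpha$, and $S^{-1}\int\Ccal^t\,dt\le\Ccal_\beta$. The lemma follows from \eqref{c1}, since $\Lambda_\theta\le\Lambda+C\eta$ by \eqref{scaling}. If $T<S$, it is trivial.
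\end{proof}

Next we show that $\Lambda$ is nearly attained by a cluster that is periodic in a moving frame.

\begin{lem}\label{periodic}
For every $\eta>0$ there are $c\in\R^N$ and an admissible pair $(\mu,\omega)$ on $\R^N\times\R$ such that $(\mu,\omega)(x+ct,t)$ is periodic in $t$, and the mean over a period of
\[
\int_{\R^N}\big(\mu^{1+\alpha}-\mu L_\infty(\omega)\big)\,dx
\]
is at least $\Lambda-\eta$. Moreover $\mu$ is bounded. The projections of $\mu$ and $\mu\omega$ to any torus are bounded, and that of $\mu$ is smooth and bounded away from zero.
\end{lem}

\begin{proof}
We may take $\eta$ small, and it suffices to reach $\Lambda-C\eta$.

{\bf 1.} \emph{A good window.} Let $0<\zeta\le\eta$. By the definition of $\Lambda$, there is $\ell'$ such that for every $T$ some pair on $\R^N\times[0,T]$ satisfies $\Rcal_{\ell'}-\Ccal\ge(\Lambda-\zeta)T$. Let $T$ be large. Lemma \ref{conc} with parameter $1/4$ gives $\Ccal\le CT$. Then Lemma \ref{tail} provides $\ell$, depending on $\eta$ but not on $\zeta$, such that
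\[
\Rcal_\ell-\Ccal\ge(\Lambda-2\eta)T .
\]
Lemma \ref{conc} with parameter $\zeta$ provides $\rho=\rho(\zeta)$ such that $\int_0^T(1-M)\,dt\le C\zeta T$.

Fix $S\ge\max\{1,2\rho/\zeta\}$ so large that $\Lambda_1(\ell,S)\le\Lambda+\eta$. The quantity
\[
d(t)=\Lambda+\eta-S^{-1}(\Rcal_\ell-\Ccal)\big|_{[t,t+S]}
\]
is non-negative, and its mean over $t\in[0,T-S]$ is at most $4\eta$ for large $T$. So there is $t$ such that $d(t)\le C\eta$, and both $1-M(t)$ and $1-M(t+S)$ are at most $C\zeta$. Shifting this window to $[0,S]$, we obtain for small $\zeta$ a pair $(m,v)$, with diffusion $X$, and points $z_0,z_1$ such that
\begin{equation}\label{window}
\Rcal_\ell-\Ccal\ge(\Lambda-C\eta)S,\qquad\Ccal\le\ell^\alpha S,\qquad\Prob(|X_0-z_0|>\rho)+\Prob(|X_S-z_1|>\rho)\le C\zeta .
\end{equation}

{\bf 2.} \emph{The return trip.} We denote by $C'$ constants that may depend on $\eta$, but not on $\zeta$ or $S$. By \eqref{L1} and \eqref{window}, there is $\kappa=\kappa(\eta)>0$ such that convolution with $K_\kappa$ decreases $\Rcal_\ell-\Ccal$ by at most $\eta S$. Let
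\[
S'=(1+\zeta)S,\qquad c=(z_1-z_0)/S',\qquad\xi=X_S-X_0-(z_1-z_0).
\]
Since $\E|X_S-X_0|^{\gamma'}\le C'S^{\gamma'}$, \eqref{window} gives, for small $\zeta$,
\[
|c|\le C',\qquad\E|\xi|^{\gamma'}\le C'S^{\gamma'},\qquad\Prob(|\xi|>2\rho)\le C\zeta .
\]
Define a random integer $k$ by $k=0$ if $|\xi|\le2\rho$, and $k=\lceil|\xi|/S\rceil$ otherwise. By H\"older's inequality, $\E k\le C'\zeta^{1/\gamma}$.

Let $Y_t$ be the uniform motion from $X_S$ at time $S$ to $X_0+(k+1)S'c$ at time $(k+1)S'$. It covers the displacement $kS'c-\xi$ in time $\zeta S+kS'$, so its speed is at most $|c|+1$. We define a density $\tilde m$ and a flux $\tilde J$ as follows. Both vanish for $t<0$. For $0\le t<S$ they are $K_\kappa*m$ and $K_\kappa*(mv)$. For $t\ge S$,
\[
\tilde m(t)=\E\big[K_\kappa(\cdot-Y_t)\,\mathbf 1_{\{t<(k+1)S'\}}\big],\qquad
\tilde J(t)=\E\big[(\dot Y_tK_\kappa+\nabla K_\kappa)(\cdot-Y_t)\,\mathbf 1_{\{t<(k+1)S'\}}\big].
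\]
Then $\tilde m_t-\Delta\tilde m+\diverg\tilde J$ consists of a source $\E K_\kappa(\cdot-X_0)$ at time $0$, and of sinks
\[
\E\big[K_\kappa(\cdot-X_0-jS'c)\,\mathbf 1_{\{k+1=j\}}\big]\qquad\text{at the times }jS',\ j\ge1 .
\]

{\bf 3.} \emph{Periodisation.} We sum the translates of $(\tilde m,\tilde J)$ by $(jS'c,jS')$, $j\in\mathbb Z$. Sources and sinks cancel, and the total mass is $1+\E k$ at all times. Dividing by this number, we get an admissible pair $(\mu,\omega)$ with the required periodicity. Over one period,
\[
\iint\mu L_\infty(\omega)\le\iint\tilde mL_\infty(\tilde J/\tilde m)\big|_{[0,S]}+C'(\zeta S+S'\,\E k),\qquad
\iint\mu^{1+\alpha}\ge\frac{\int_0^S\!\int\phi_\ell(\tilde m)}{(1+\E k)^{1+\alpha}} .
\]
The mean gain is therefore at least $\Lambda-C\eta-C'\zeta^{1/\gamma}$, and we choose $\zeta$ small. Finally, we convolve with a narrow Gaussian in space and a narrow smooth bump in time. This gives the last assertions of the lemma, with an arbitrarily small loss.
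\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf 1.} \emph{Rescaling and choice of the potential.} Define $r>0$ by $\sigma=(1+\alpha)r^{N\alpha-\gamma'}$, so that $r\to0$ as $\sigma\to\infty$. We replace $(m,v)$ by $\big(r^Nm(ry,r^2t),\,rv(ry,r^2t)\big)$, which is admissible on $\X=r^{-1}\T$. The energy per unit time is multiplied by $r^{\gamma'}$, provided that $H$, $\sigma G$ and $V$ are replaced by
\[
H^r(p)=r^{\gamma'}H(r^{1-\gamma'}p),\qquad G^r(m)=(1+\alpha)r^{N(1+\alpha)}G(r^{-N}m),\qquad r^{\gamma'}V(r\,\cdot).
\]
We work in these variables, and still call $T$ the horizon. The Hamiltonian $H^r$ satisfies \eqref{Hass} with the same $H_\infty$. As $r\to0$,
\begin{equation}\label{resc}
|H^r(p)-H_\infty(p)|\le o(1)(1+|p|^\gamma),\qquad|G^r(m)-m^{1+\alpha}|\le o(1)(m+m^{1+\alpha}).
\end{equation}

Fix $0<\eta\le1/4$, to be chosen at the end. Let $c$ and $(\mu,\omega)$ be given by Lemma \ref{periodic}, and set
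\[
A=\frac{1+|c|}{\eta},\qquad\beta(y)=A\,b(ry)-c,\qquad U(y)=\operatorname{dist}(ry,\Gamma).
\]
Let $\rho,\delta$ be given by Lemma \ref{conc}, with $\bar\beta=A\|b\|_{L^\infty}+|c|$. For small $r$, that lemma applies to $\X$ and $\beta$.

We apply Lemma \ref{ratchet} to $H^r$ and $\beta$, with tolerance $r$, and obtain $w_n$, $L_n$ and $\bar L$. By \eqref{Hbar} and \eqref{resc}, as $r\to0$,
\begin{equation}\label{Lbar}
|\bar L(y,v)-L_\infty(v-\beta(y))|\le o(1)\big(1+L_\infty(v-\beta(y))\big).
\end{equation}
The rescaled potential will be
\[
V_n=\Delta w_n-H^r(\nabla w_n)-U .
\]
By \eqref{gauge}, the corresponding energy differs by a quantity bounded in $T$ from
\[
\Acal_n=\iint\big(mL_n(y,v)+Um-G^r(m)\big).
\]

{\bf 2.} \emph{Upper bound.} Pick $x_0\in\Gamma$, let $Z(t)$ be a lift of $r^{-1}\Phi_{Art}(x_0)$ to $\R^N$, and let $Y(t)=Z(t)-ct$. Consider the density $\mu(y-Y(t),t)$, with velocity $\omega(y-Y(t),t)+\dot Y(t)$. Since $\dot Y=Ab(rZ)-c$ and $\Gamma$ is invariant,
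\[
|\dot Y(t)-\beta(y)|+U(y)\le C(A,b)\min\{1,r|y-Z(t)|\}.
\]
As a function of $y-Z(t)$ and $t$, our density is periodic in time and independent of $r$. By dominated convergence, the time averages of the integrals of $|\dot Y-\beta|^{\gamma'}$ and of $U$ against it tend to zero with $r$, uniformly over all periods.

We project this pair to $\X$. The velocity of the projection is bounded, $\Ccal_\beta$ does not increase, and $\Rcal_\infty$ does not decrease. By \eqref{Lshift}, \eqref{resc} and \eqref{Lbar}, for small $r$ the long-time mean of $\int(m\bar L+Um-G^r(m))$ is at most $-\Lambda+2\eta$. Proposition \ref{gamma}(ii) then shows that, for large $n$ and every $m_0$,
\begin{equation}\label{upper}
\limsup_{T\to\infty}\frac1T\inf\Acal_n\le-\Lambda+3\eta .
\end{equation}

{\bf 3.} \emph{Lower bound for the effective problem.} For small $r$ we have
\[
\bar L\ge\big(1-\tfrac\eta4\big)L_\infty(v-\beta)-\eta,\qquad G^r(m)\le\big(1+\tfrac\eta4\big)m^{1+\alpha}+\eta m .
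\]
For $\ell<\infty$, set
\[
\bar\Acal^\ell=\iint m(\bar L+U)-\big(1+\tfrac\eta4\big)\Rcal_\ell ,
\]
and define $\Acal_n^\ell$ in the same way, with $L_n$ in place of $\bar L$. By Lemma \ref{conc}, every admissible pair satisfies
\begin{equation}\label{low1}
\bar\Acal^\ell\ge\frac\eta2\,\Ccal_\beta+\Lambda\int_0^T(1-M^\alpha)\,dt+\iint Um-(\Lambda+C\eta)T-C_\ell ,
\end{equation}
where $C_\ell$ is independent of $T$ and of the pair.

Let $t_0=1/(Ar\eps)$, let $\hat m$ be the image of $m$ on $\T$ under $y\mapsto ry$, and define
\[
\Dcal(t)=\min_{x\in\Gamma}\ \max_{0\le s\le1/\eps}\dist\Big(\hat m\big(t+\tfrac{s}{Ar}\big),\delta_{\Phi_s(x)}\Big)\le\sqrt N .
\]
If $X$ is a diffusion associated with $(m,v)$, the process $\hat X_s=rX_{t+s/(Ar)}$ on $\T$ solves
\[
d\hat X_s=\Big(b(\hat X_s)+\frac{v-\beta-c}{A}\Big)ds+\sqrt{2r/A}\,dW_s ,
\]
where $v$ and $\beta$ are evaluated along $X$. Using the centre of a ball that nearly realises $M(t)$, and the triangle inequality, we see that
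\[
\min_{x\in\Gamma}\E\operatorname{dist}(\hat X_0,x)\le C\big(r\rho+1-M(t)\big)+\int U\,dm(t).
\]
(If $M(t)=1/2$, this is trivial.) We have $|v-\beta|\le C(1+L_\infty(v-\beta))$, so Gronwall's lemma gives
\[
\Dcal(t)\le C(b,\eps)\Big(r\rho+1-M(t)+\int U\,dm(t)+\sqrt{r/A}+\frac{1+|c|}{A}+\frac1{At_0}\,\Ccal_\beta\big|_{[t,t+t_0]}\Big).
\]
For small $r$, the terms $r\rho$, $\sqrt{r/A}$ and $(1+|c|)/A$ are at most $\eta$. We integrate in $t$ and compare with \eqref{low1}, using $1/A\le\eta$ and $1-M\le C(1-M^\alpha)$. We find $a>0$, \emph{independent of $\eta$}, such that
\begin{equation}\label{low2}
\bar\Acal^\ell\ge a\int_0^{T-t_0}\Dcal\,dt-(\Lambda+C\eta)T-C_\ell .
\end{equation}

{\bf 4.} \emph{Lower bound for $\Acal_n$.} We now fix $r$, small enough for the previous steps. We claim that for all large $n$, every admissible pair with bounded initial density satisfies
\begin{equation}\label{low3}
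\Acal_n\ge a\int_0^{T-t_0}\Dcal\,dt-(\Lambda+C\eta)T-C_*,
\end{equation}
where $C_*$ depends on $\|m(0)\|_{L^\infty}$ but not on $T$.

We may assume that $\Acal_n\le a\sqrt N\,T$, since otherwise there is nothing to prove. The $L_n$ are uniformly coercive, so Lemma \ref{tail} gives $\iint m|v|^{\gamma'}\le C_rT+C_*$, with $C_r$ independent of $n$ and of the pair. By Lemma \ref{tail} again, we can fix $\ell$, independent of $n$ and of the pair, so that
\[
\Acal_n\ge\Acal_n^\ell-2\eta T-C_* .
\]
Then we fix $T_1>t_0$ with $\eta T_1\ge C_\ell+1+a\sqrt N\,t_0$.

For all large $n$, every admissible pair on $[0,T_1]$ satisfies \eqref{low2} with $\Acal_n^\ell$ in place of $\bar\Acal^\ell$ and $C_\ell+1$ in place of $C_\ell$. Indeed, along a sequence of counterexamples $\iint m_nL_n$ is bounded, because $\Rcal_\ell\le\ell^\alpha T_1$. So Proposition \ref{gamma}(i) applies. The terms $\Rcal_\ell$, $\iint Um$ and $\int\Dcal$ pass to the limit, and the limit pair violates \eqref{low2}.

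We divide $[0,T]$ into intervals of length $T_1$ and a remainder, on which $\Acal_n^\ell\ge-2\ell^\alpha T_1$. Summing, and using the choice of $T_1$, we obtain \eqref{low3}.

{\bf 5.} \emph{Conclusion.} Fix $n$ so large that \eqref{upper} and \eqref{low3} hold. Let $\mathcal V$ be the set of potentials whose rescaling is at uniform distance less than $\eta$ from $V_n$. For such potentials the energy per unit time changes by at most $\eta$. Hence minimisers satisfy
\[
a\limsup_{T\to\infty}\frac1T\int_0^{T-t_0}\Dcal\,dt\le C_2\eta ,
\]
where $C_2$ depends only on $N,H_\infty,\alpha$. Since $a$ does not depend on $\eta$, we may choose $\eta$ from the start so that $C_2\eta<a\eps^2$. Then, for large $T$, the set $\{\Dcal>\eps\}$ has measure less than $\eps T$. In the original variables this is the first assertion, with $\tau=r/A$.

Finally, suppose that $b\neq0$ on $\Gamma$. Then
\[
d_0=\tfrac12\min_{x\in\Gamma}\max_{0\le s\le1}\operatorname{dist}(x,\Phi_s(x))>0,
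\]
and $\Dcal\ge d_0$ for every stationary pair. Applying \eqref{low3} to smooth stationary pairs and comparing with \eqref{upper}, we get $r^{\gamma'}(\lambda_S-\lambda)\ge ad_0-C_2\eta$. This is positive if $\eps^2\le d_0$.
\end{proof}

\begin{rem}
The assumption $\gamma\neq2$ was used only to prove that $\mathcal Z=\R^N$ in Lemma \ref{ratchet}. The latter also holds if $\gamma=2$, $H_\infty$ is even, and none of its directional derivatives is linear. Indeed, if $\mathcal Z\subset\{e\cdot z\le0\}$, then the odd function $e\cdot\nabla H_\infty$ has zero integral against every finitely supported centred probability measure, and so it is linear. For $H=|p|^2/2$ one has $\mathcal Z=\{0\}$.
\end{rem}

\section{Weak aggregation}\label{weaksec}

When the coupling is weak, the population does not concentrate. Still, a fast drift in an irrational direction prevents stationary states from aggregating at all, while a travelling state is not affected.

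\begin{proof}[Proof of Theorem \ref{weak}]
Adding a constant to $H$, we may assume that $H(0)=0$, so that $\min L=0$. By assumption, for $V=0$ there is a smooth positive stationary pair $(m_*,v_*)$ with energy $\lambda_*<-\sigma G(1)$. Let $e\in\R^N$ have rationally independent coordinates. For large $A$, we apply Lemma \ref{ratchet} on $\T$ with $\beta=Ae$ and $\eta=1/A$. We obtain potentials $V_{A,n}=\Delta w_n-H(\nabla w_n)$ and an effective Lagrangian with
\[
|\bar L_A(x,v)-L(v-Ae)|\le CA^{-1}(1+|v-Ae|^{\gamma'}).
\]
The density $m_*(x-Ate)$, with velocity $v_*(x-Ate)+Ae$, is admissible. By \eqref{gauge} and Proposition \ref{gamma}(ii),
\[
\limsup_{A\to\infty}\limsup_{n\to\infty}\lambda(V_{A,n})\le\lambda_* .
\]

Let $\lambda_S^A$ be the infimum of $\int m\bar L_A(x,v)-\sigma G(m)$ over stationary pairs. Consider stationary pairs whose energies for $V_{A,n}$ are bounded above as $n\to\infty$. By \eqref{stattail}, $\int m|v|^{\gamma'}$ is bounded along them, and $m^{1+\alpha}$ is uniformly integrable. Hence Proposition \ref{gamma}(i) gives $\liminf_n\lambda_S(V_{A,n})\ge\lambda_S^A$.

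Now let $(m_A,v_A)$ be stationary pairs whose effective energies are bounded above as $A\to\infty$. The density $m_A(x+Ate)$ is admissible, with velocity $v_A-Ae$ evaluated at the same point. By \eqref{stattail}, $\int m_A|v_A-Ae|^{\gamma'}$ is bounded and $m_A^{1+\alpha}$ is uniformly integrable. By \eqref{L1}, $m_A$ is within $C\sqrt s$ in $L^1$ of a translate of $K_s*m_A$, so the family is relatively compact in $L^1$. Since
\[
A\,e\cdot\nabla m_A=\Delta m_A-\diverg\big(m_A(v_A-Ae)\big),
\]
every limit is invariant under translations along $e$, and therefore equals $1$. It follows that $\liminf_A\lambda_S^A\ge-\sigma G(1)>\lambda_*$. So $\lambda<\lambda_S$ for $V_{A,n}$, with $A$ and then $n$ large. The inequality persists under small uniform perturbations of the potential, which can thus be taken smooth.

For the last assertion we use the competitor of \cite[Section 4]{CT}: $m=1+\kappa\cos(2\pi x_1)$ and $v=\nabla m/m$. Its energy is at most $-\sigma G(1)+C\kappa^{\gamma'}-c\sigma\kappa^2$ for small $\kappa$, with $c>0$. This is less than $-\sigma G(1)$ because $\gamma'>2$.
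\end{proof}

\appendix

\section{The quadratic case}

\begin{proof}[Proof of Theorem \ref{quad}]
For a probability density $m$, set
\[
\mathcal I(m)=\int_\T2|\nabla\sqrt m|^2-F(x,m).
\]
Since $\alpha<2/N$, the Gagliardo--Nirenberg inequality shows that $\mathcal I$ is bounded below and has compact sublevel sets in $L^{1+\alpha}$. Let $\lambda_0$ be its minimum and $\bar m=\varphi^2$ a minimiser. Then $-2\Delta\varphi=(f(x,\varphi^2)+k)\varphi$ for a constant $k$. This equation is Sobolev sub-critical, so $\varphi\in C^1$, and $\varphi>0$ by the strong maximum principle. The pair $(\bar m,\nabla\log\bar m)$ is stationary and has energy $\lambda_0$. By Lemma \ref{steer},
\begin{equation}\label{qup}
\inf\Ecal_T\le\lambda_0T+C .
\end{equation}

Let $(m,v)$ be admissible, and suppose first that $m$ is smooth in $x$ and positive. The field $\tilde v=v-\nabla\log m$ satisfies $m_t+\diverg(m\tilde v)=0$. Hence $\frac d{dt}\int m\log m=\int\tilde v\cdot\nabla m$, and
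\[
\frac12\iint m|v|^2=\frac12\iint m|\tilde v|^2+2\iint|\nabla\sqrt m|^2+\Big[\int m\log m\Big]_0^T .
\]
Moreover $\dist(m(t+s),m(t))^2\le s\int_t^{t+s}\!\int m|\tilde v|^2$. For a general pair, we apply this to its convolution with $K_\kappa$ and let $\kappa\to0$. The entropy is non-negative on $\T$ and does not increase under convolution. By lower semicontinuity,
\begin{equation}\label{qlow}
\Ecal_T(m,v)\ge\frac1{2s^2}\int_0^{T-s}\dist\big(m(t+s),m(t)\big)^2dt+\int_0^T\mathcal I(m(t))\,dt-\int m_0\log m_0-\|u_T\|_{L^\infty}.
\end{equation}

Applying \eqref{qlow} to stationary pairs and letting $T\to\infty$, we see that $\lambda_S=\lambda_0$ and that the ground states are the minimisers of $\mathcal I$. For minimisers of $\Ecal_T$, \eqref{qup} and \eqref{qlow} give the first two assertions, and also
\[
\int_0^T\big(\mathcal I(m^T(t))-\lambda_S\big)\,dt\le C .
\]
By compactness, $\mathcal I-\lambda_S$ has a positive lower bound outside the $\eps$-neighbourhood in $L^1$ of the ground states. This proves the last assertion.
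\end{proof}

\end{document}
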